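# A short proof of Letzter's bounds for module extensions over Lie superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak g$ be a finite-dimensional Lie superalgebra with reductive even part. Put $\ell=2^{\dim\mathfrak g_1}$, and let $w$ be the order of the Weyl group. Letzter proved that a prime ideal of $U(\mathfrak g)$ has at most $\ell^7w^4$ fundamental primes, with companion bounds for external links and extensions of simple modules. We give a short proof of the whole theorem, graded and ungraded, by tracking supports over the centre of $U(\mathfrak g_0)$. The main bound improves to $\ell^2w$.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic zero. Let $\mathfrak g=\mathfrak g_0\oplus\mathfrak g_1$ be a finite-dimensional Lie superalgebra over $k$ with $\mathfrak g_0$ reductive. The $\mathfrak g_0$-module $\mathfrak g_1$ need not be semisimple. Let $W$ be the Weyl group of $\mathfrak g_0$, and put
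$$V=U(\mathfrak g),\qquad U=U(\mathfrak g_0),\qquad Z=\text{the centre of }U,\qquad \ell=2^{\dim\mathfrak g_1},\qquad w=|W|.$$

We treat two settings at once. In the *ungraded* setting all terms have their usual meaning. In the *graded* setting, modules, submodules and ideals are $\mathbb Z_2$-graded, with $U$ purely even. The terms prime, primitive, simple, uniform, injective and Ext then refer to the graded category.

### Known results

The main theorem of Letzter [L, Theorem 6.3] consists of the first three bounds below, in both settings. The last two are his applications to classical simple $\mathfrak g$ [L, 6.7 and 6.5].

| Objects counted | Letzter | This paper |
|---|---|---|
| Fundamental primes of a prime $P$ | $\ell^7w^4$ | $\ell^2w$ |
| Targets of external links from $P$ | $\ell^2w+\ell^5w^3$ | $\ell^2w$ |
| Ext-neighbours among finite-dimensional simple modules | $\ell^3$ | $2\ell-1$ |
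| Highest weights of simple subfactors of the injective hull of a simple module | $\ell^{10}w^8$ | $\ell w$ |
| Ext-neighbours among simple highest weight modules | $\ell^3w^2+\ell^6w^4$ | $2\ell w$ |

I know of no other proof of [L, Theorem 6.3]. Related uniform bounds inside category $\mathcal O$ appear in [CS, Appendix B].

### What is new

**Theorem.**

**(a)** *In either setting, let $P$ be any prime ideal of $V$. There is a set of at most $\ell^2w$ primes that contains $\operatorname{Fund}(P)$ and every prime $P'$ for which there is an external link from $P$ to $P'$.*

**(b)** *In either setting, let $L$ be a finite-dimensional simple $V$-module. Up to isomorphism, at most $2\ell-1$ finite-dimensional simple modules $L'$ satisfy $\operatorname{Ext}^1(L,L')\ne0$ or $\operatorname{Ext}^1(L',L)\neq0$.*

**(c)** *Let $\mathfrak g$ be classical simple, work in the graded setting, and let $\widetilde L(\lambda)$ be the simple module of highest weight $\lambda$. A uniform module whose associated prime is primitive has $\widetilde L(\lambda)$ as a subfactor for at most $\ell w$ weights $\lambda$. For fixed $\lambda$, at most $2\ell w$ weights $\lambda'$ admit a nonsplit extension between $\widetilde L(\lambda)$ and $\widetilde L(\lambda')$, in either order.*

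Parts (a) and (b) imply all six assertions of [L, Theorem 6.3].

Letzter's proof passes through a theorem on abstract ring extensions [L, 5.5], which we neither use nor reprove. His argument uses:

- the Lenagan–Warfield description of fundamental primes by ideal links;
- Jategaonkar's Main Lemma;
- the Joseph–Small additivity principle;
- lying-over theorems for links in the two extensions $U\subseteq V\subseteq M_\ell(U)$;
- a transfer of this theory to the graded category, whose formal proof is omitted [L, 3.6].

None of these is needed here. The Artin–Rees lemma and Kostant's tensor product identity confine the $Z$-support of a uniform module to at most $\ell$ irreducible varieties of equal dimension. Factoring out the submodule killed by an ideal cannot create support of smaller dimension. A multiplicity count then shows that each variety accounts for at most $\ell w$ primes. The only deep input is Duflo's theorem for Lie algebras, on which [L, 5.2] also relies.

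Several ingredients are familiar. Lemma 1 is due to Kostant [K], and its proof follows [BG, §2]. Lemma 2 is the usual embedding into a coinduced module. That embedding, and dimension and multiplicity arguments similar to ours, are applied to simple modules in [CCM, §3]. Lemma 3 replaces Letzter's count of primes "lying directly over" a prime [L, 4.3]. The new point is that the entire fundamental series, for an arbitrary prime, can be controlled directly by $Z$-supports (§5).

## 2. Definitions and standard facts

### Fundamental primes and external links

A prime $P$ is *associated* to a $V$-module $M$ if $M$ has a nonzero submodule all of whose nonzero submodules have annihilator $P$. Since $V$ is noetherian, every nonzero module has an associated prime. A uniform module, such as an indecomposable injective, has exactly one.

For a nonempty family $\mathcal F$ of ideals of $V$ closed under finite intersections, put
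$$M[\mathcal F]=\{m\in M: Im=0\text{ for some }I\in\mathcal F\}.$$
Call a module a **layer** of $M$ if it is obtained from $M$ by finitely many operations of the following two kinds:

- passing to a submodule;
- passing from $N$ to $N/N[\mathcal F]$, for some such family $\mathcal F$.

We recall the definition of fundamental primes from [LW] and [L, 2.6, 2.12]. Write GK for Gelfand–Kirillov dimension. Let $\alpha_1<\alpha_2<\cdots$ be the values of $\operatorname{GK}(V/\operatorname{ann}X)$ on nonzero finitely generated submodules $X\subseteq M$. Put
$$G_0=0,\qquad G_i=M[\{I:\operatorname{GK}(V/I)\le\alpha_i\}].$$
For each $i$, start with $H_0=G_i/G_{i-1}$. As long as $H_j\ne0$, put $H_{j+1}=H_j/H_j[\mathcal F_j]$, where $\mathcal F_j$ consists of the intersections of nonempty sets of associated primes of $H_j$. The *fundamental primes* of $M$ are the associated primes of all these modules $H_j$. The set $\operatorname{Fund}(P)$ consists of the fundamental primes of all indecomposable injectives with associated prime $P$.

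(In [L], an element $m\notin G_{i-1}$ is tested for membership in $G_i$ using the annihilator $J$ of $(Vm+G_{i-1})/G_{i-1}$. This gives the same filtration. Indeed, for $I=\operatorname{ann}(Vm\cap G_{i-1})$ we have $IJ\subseteq\operatorname{ann}Vm\subseteq J$ and $\operatorname{GK}(V/IJ)=\max\{\operatorname{GK}(V/I),\operatorname{GK}(V/J)\}$. Since $\operatorname{GK}(V/I)<\operatorname{GK}(V/\operatorname{ann}Vm)$, it follows that $\operatorname{GK}(V/J)=\operatorname{GK}(V/\operatorname{ann}Vm)$.)

An *external link* from $P$ to $P'$ [L, 2.3(ii)] is, in particular, a uniform module $M$ with associated prime $P$ such that $P'$ is associated to $M/M[\{P\}]$.

Thus part (a) follows from a more general statement.

**Proposition.** *Fix a prime $P$ of $V$. As $M$ ranges over all modules whose only associated prime is $P$, at most $\ell^2w$ primes in total are associated to layers of $M$.*

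### Standard facts

Unadorned tensor products are over $k$.

**(F1) PBW.** Let $\Lambda\subseteq V$ be the image of $\bigwedge\mathfrak g_1$ under antisymmetrization. It is $\operatorname{ad}\mathfrak g_0$-stable of dimension $\ell$, and multiplication gives $\Lambda\otimes U\cong V\cong U\otimes\Lambda$. Hence finitely generated $V$-modules are noetherian over $U$, and $V\otimes_UY\cong\Lambda\otimes Y$ as $U$-modules. If $A\subseteq V$ is $\operatorname{ad}\mathfrak g_0$-stable and $M$ is a $V$-module, the action map $A\otimes M\to M$ is $U$-linear.

**(F2) Harish-Chandra** [Di, Chapters 2 and 7]. Fix a triangular decomposition of $\mathfrak g_0$ with Cartan subalgebra $\mathfrak h$. Let $\chi_\lambda$ be the central character of the Verma $U$-module $M(\lambda)$. Setting $z(\lambda)=\chi_\lambda(z)$ identifies $Z$ with the polynomial functions on $\mathfrak h^*$ invariant under the dot action of $W$. Also, $\bigcap_\lambda\operatorname{ann}_UM(\lambda)=0$.

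**(F3) Duflo** [Du], [J, Kapitel 7], [BG, §4]. Over any algebraically closed field of characteristic zero, a prime of $U$ containing $\ker\chi_\lambda$ is the annihilator of a simple highest weight module with highest weight in $W\cdot\lambda$.

Consequently, *for each prime $\mathfrak q$ of $Z$, at most $w$ primes $Q$ of $U$ satisfy $Q\cap Z=\mathfrak q$.* To see this, let $K$ be an algebraic closure of the fraction field of $Z/\mathfrak q$. Then $U\otimes_ZK$ is the quotient of $U(\mathfrak g_0\otimes K)$ at a central character, so it has at most $w$ primes. Since $U/Q$ is torsion-free over $Z/\mathfrak q$, it embeds in $(U/Q)\otimes_ZK$. So $Q$ is the preimage of an ideal of $U\otimes_ZK$, and an ideal maximal with this property is prime.

**(F4) Multiplicity** [KL, Chapter 7], [J, 8.8]. The finitely generated $U$-modules of GK dimension at most $n$ are closed under subquotients and extensions. They are also closed under tensoring with a finite-dimensional module $A$. On these modules the degree-$n$ Hilbert–Samuel multiplicity $e_n$ is nonnegative and additive on short exact sequences. It is positive exactly on modules of dimension $n$, and $e_n(A\otimes Y)=(\dim A)\,e_n(Y)$. These invariants ignore any $\mathbb Z_2$-grading.

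**(F5) Goldie** [MR, 2.3.5]. An essential left ideal of a semiprime noetherian ring contains a regular element.

In either setting, this applies to every nonzero ideal $J$ of $V/P$ with $P$ prime. Indeed, the nilradical of $V/P$ and the right annihilator of $J$ are ideals (graded ones in the graded setting), so both vanish by primeness. Then $0\ne JN\subseteq J\cap N$ for every nonzero left ideal $N$, graded or not.

**(F6) Artin–Rees.** Let $N\subseteq X$ be finitely generated $U$-modules, $\mathfrak p$ an ideal of $Z$, and $r\geq1$. Then $N\cap\mathfrak p^nX\subseteq\mathfrak p^rN$ for large $n$. The commutative proof applies unchanged, because the Rees ring $\bigoplus_n\mathfrak p^nU$ is a quotient of a polynomial ring over $U$ in finitely many central variables, and so is noetherian.

## 3. Supports

For an ideal $\mathfrak a$ of $Z$, let $\operatorname{Var}(\mathfrak a)\subseteq\mathfrak h^*$ be its zero set. By (F2), these are exactly the closed sets stable under the dot action. For a $U$-module $Y$ put
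$$\operatorname{supp}Y=\operatorname{Var}(\operatorname{ann}_ZY),\qquad \delta(Y)=\dim\operatorname{supp}Y=\dim (Z/\operatorname{ann}_ZY),$$
where $\dim$ is Krull dimension. Passing to a subquotient can only shrink the support.

For a finite-dimensional $U$-module $A$, let $\operatorname{wt}A$ be the set of weights of its composition factors. Put $\Omega=\operatorname{wt}\Lambda$. This set is $W$-stable and has at most $\ell$ elements.

**Lemma 1 (Kostant).** *If $A$ is finite-dimensional, then $\operatorname{supp}(A\otimes Y)\subseteq\operatorname{supp}Y+\operatorname{wt}A$. In particular, $\delta(A\otimes Y)\le\delta(Y)$.*

*Proof.* Let $\mu_1,\dots,\mu_r$ be the weights of $A$ with multiplicity, and let $z\in Z$. Since $W$ permutes the $\mu_i$, there are $c_j\in Z$ with
$$\prod_{i=1}^r\bigl(t-z(\lambda+\mu_i)\bigr)=t^r+\sum_{j=1}^r c_j(\lambda)\,t^{r-j}\qquad(\lambda\in\mathfrak h^*).$$
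Let $\tilde z\in\operatorname{End}_k(A)\otimes U$ be the image of $z$ under the diagonal map. By Lie's theorem and the tensor identity, $A\otimes M(\lambda)$ has a filtration with factors $M(\lambda+\mu_i)$. So the element
$$\tilde z^{\,r}+\sum_{j=1}^r(1\otimes c_j)\,\tilde z^{\,r-j}$$
kills every $A\otimes M(\lambda)$. By (F2), it is zero.

Now suppose $z$ vanishes on $\operatorname{supp}Y+\operatorname{wt}A$. Then each $c_j$ vanishes on $\operatorname{supp}Y$, and so acts nilpotently on $Y$. As the $1\otimes c_j$ are central, the identity shows that $z$ acts nilpotently on $A\otimes Y$. The set $\operatorname{supp}Y+\operatorname{wt}A$ is closed and dot-stable, so it is the common zero set of such elements $z$. ∎

**Lemma 2.** *Let $X$ be a $V$-module and $\mathfrak a$ an ideal of $Z$. If $\mathfrak aX$ contains no nonzero $V$-submodule, then $\operatorname{supp}X\subseteq\operatorname{Var}(\mathfrak a)-\Omega$.*

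*Proof.* By (F1), the map
$$X\longrightarrow\operatorname{Hom}_k(\Lambda,X/\mathfrak aX)\cong\Lambda^*\otimes (X/\mathfrak aX),\qquad x\longmapsto(a\mapsto ax+\mathfrak aX)$$
is $U$-linear. If $x$ lies in its kernel, then $Vx=U\Lambda x\subseteq\mathfrak aX$. So the map is injective, and Lemma 1 applies. ∎

## 4. Counting primes

**Lemma 3.** *To each prime $P$ of $V$ one can assign a prime $\mathfrak q(P)$ of $Z$ with*
$$\mathfrak q(P)\supseteq P\cap Z,\qquad \dim Z/\mathfrak q(P)\ge\delta(V/P),$$
*in such a way that each prime of $Z$ is assigned at most $\ell w$ times.*

*Proof.* Choose an ideal $Q=Q(P)$ of $U$ maximal subject to the condition that $P$ is the largest ideal of $V$ inside $P+VQ$. The zero ideal satisfies this condition, and $U$ does not. Maximality gives $Q=U\cap(P+VQ)$, so $Q\supseteq P\cap U$.

The ideal $Q$ is prime. Indeed, given ideals $I_1,I_2\supsetneq Q$, there are ideals $J_i\supsetneq P$ of $V$ with $J_i\subseteq P+VI_i$. Then
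$$J_1J_2\subseteq P+J_1I_2\subseteq P+VI_1I_2 .$$
Since $J_1J_2\not\subseteq P$, we get $I_1I_2\not\subseteq Q$.

Put $B=V/(P+VQ)$. There are maps of left $U$-modules
$$U/Q\hookrightarrow B,\qquad \Lambda\otimes (U/Q)\cong V/VQ\twoheadrightarrow B,\qquad V/P\hookrightarrow B^{\ell}.\tag{1}$$
The last sends $v$ to $(va_1,\dots,va_\ell)$, for a basis $a_1,\dots,a_\ell$ of $\Lambda$. It is injective because $v\Lambda\subseteq P+VQ$ implies $VvV=Vv\Lambda U\subseteq P+VQ$. By (1), Lemma 1 and (F4),
$$\delta(V/P)\le\delta(U/Q),\qquad \operatorname{GK}(V/P)\le\operatorname{GK}(U/Q).\tag{2}$$
So $\mathfrak q(P)=Q\cap Z$ has the two displayed properties in the statement. By (F3), it remains to show that at most $\ell$ primes $P$ give the same $Q$.

Let $P_1,\dots,P_t$ be distinct primes giving $Q$, numbered so that $P_j\not\subseteq P_i$ for $j<i$. Put $e=e_n$, where $n=\operatorname{GK}(U/Q)$, and set
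$$X=V/VQ,\qquad B_i=X/P_iX,\qquad D_0=V,\qquad D_i=P_iD_{i-1}.$$
By (2), $e$ is defined on $R=V/P_i$. Since $D_{i-1}\not\subseteq P_i$, the image of $D_{i-1}$ in $R$ contains a regular element $c$, by (F5). As $Rc\cong R$, we have $e(R/Rc)=0$. The module $B_i/D_{i-1}B_i$ is a quotient of $R/Rc$, so $e(D_{i-1}B_i)=e(B_i)$.

Now $D_{i-1}X/D_iX$ maps onto $D_{i-1}B_i$, and $B_i$ contains $U/Q$ by (1). Therefore
$$\ell\,e(U/Q)=e(X)\ \ge\ \sum_{i=1}^te(D_{i-1}X/D_iX)\ \ge\ \sum_{i=1}^te(B_i)\ \ge\ t\,e(U/Q).$$
Since $e(U/Q)>0$, we get $t\le\ell$. ∎

## 5. Proof of the Proposition and of part (a)

Put $d=\delta(V/P)$. Fix a prime $\mathfrak p\supseteq P\cap Z$ of $Z$ with $\dim Z/\mathfrak p=d$, and put
$$T=\operatorname{Var}(\mathfrak p)-\Omega.$$
By (F2), $\operatorname{Var}(\mathfrak p)=W\cdot C$ for an irreducible closed set $C$ of dimension $d$. Since $\Omega$ is $W$-stable,
$$T=\bigcup_{\mu\in\Omega}W\cdot(C-\mu)=\bigcup_{\mu\in\Omega}\operatorname{Var}(\mathfrak p_\mu),\tag{3}$$
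where $\mathfrak p_\mu$ is the prime ideal of elements of $Z$ vanishing on $C-\mu$. Each $Z/\mathfrak p_\mu$ has dimension $d$.

Call a $V$-module **pure** if each of its nonzero finitely generated $U$-submodules $Y$ satisfies
$$\operatorname{supp}Y\subseteq T\qquad\text{and}\qquad\delta(Y)\ge d.$$

**Step 1. A module $M$ whose only associated prime is $P$ is pure.**

Let $Y\subseteq M$ be a nonzero finitely generated $U$-submodule, and put $X=VY=\Lambda Y$. Every nonzero $V$-submodule of $M$ contains a submodule with annihilator exactly $P$. Hence $\delta(X)\ge d$. Since $X$ is a quotient of $\Lambda\otimes Y$, Lemma 1 gives $\delta(Y)\ge d$.

The prime $\mathfrak p$ is minimal over $P\cap Z$, so $c\,\mathfrak p^r\subseteq P$ for some $c\in Z\setminus\mathfrak p$ and some $r\ge1$. Put $N=\{x\in X:Px=0\}$. By (F6), there is $n\geq1$ with $N\cap\mathfrak p^nX\subseteq\mathfrak p^rN$. Thus $c$ kills $N\cap\mathfrak p^nX$.

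Since $c\notin P$, it follows that $\mathfrak p^nX$ contains no $V$-submodule with annihilator $P$. Hence it contains no nonzero $V$-submodule at all. Lemma 2 gives $\operatorname{supp}Y\subseteq\operatorname{supp}X\subseteq T$.

**Step 2. Every layer of a pure module is pure.**

Submodules of pure modules are clearly pure. Let $N$ be pure, and let $\overline Y$ be a nonzero finitely generated $U$-submodule of $N/N[\mathcal F]$. Lift it to a finitely generated $U$-submodule $Y\subseteq N$. Then $\operatorname{supp}\overline Y\subseteq\operatorname{supp}Y\subseteq T$.

The $U$-module $Y\cap N[\mathcal F]$ is finitely generated, so a single ideal $I\in\mathcal F$ kills it. On the other hand $IY\ne0$, because $\overline Y\ne0$. Intersecting $I$ with a large term of the PBW filtration gives a finite-dimensional $\operatorname{ad}\mathfrak g_0$-stable subspace $A\subseteq I$ with $AY\neq0$. The action map then factors through a surjection of $U$-modules
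$$A\otimes\overline Y\twoheadrightarrow AY\subseteq N.$$
By Lemma 1 and the purity of $N$, we have $\delta(\overline Y)\ge\delta(AY)\ge d$.

**Step 3. At most $\ell^2w$ primes are associated to pure modules.**

Such a prime $P'$ is the annihilator of a nonzero finitely generated submodule of a pure module. Hence $\operatorname{Var}(P'\cap Z)\subseteq T$ and $\delta(V/P')\ge d$.

The prime $\mathfrak q=\mathfrak q(P')$ of Lemma 3 therefore satisfies $\operatorname{Var}(\mathfrak q)\subseteq T$ and $\dim Z/\mathfrak q\ge d$. By (3), $\mathfrak q$ contains some $\mathfrak p_\mu$. Comparing dimensions gives $\mathfrak q=\mathfrak p_\mu$. There are at most $\ell$ choices of $\mu$, and by Lemma 3 each accounts for at most $\ell w$ primes $P'$.

The set $T$ was chosen independently of $M$, so the three steps prove the Proposition, and with it part (a). ∎

## 6. Proof of parts (b) and (c)

### Part (b)

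Choose a simple $U$-submodule $S\subseteq L$. Since $S$ is a quotient of a Verma module, $\Lambda\otimes S$ has a filtration by $\ell$ finite-dimensional quotients of Verma modules. Each such quotient is simple or zero. Thus $V\otimes_US$ has length at most $\ell$ over $U$, and hence over $V$. It has $L$ as a quotient.

Let $0\to L'\to E\to L\to0$ be nonsplit, with $L'$ finite-dimensional and simple. Let $E_S\subseteq E$ be the generalized eigenspace of $Z$ for the central character of $S$. In the graded setting, take only the part having the parity of $S$. Finite-dimensional simple $U$-modules are determined by their central characters, so all composition factors of $E_S$ are isomorphic to $S$.

The image of $E_S$ in $L$ contains $S$, so $VE_S$ maps onto $L$. Since the extension is nonsplit, $VE_S=E$. Thus $E$ is a quotient of $V\otimes_UE_S$, which is filtered by copies of $V\otimes_US$. So $L'$ is a composition factor of $V\otimes_US$.

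The modules $L'$ with $\operatorname{Ext}^1(L,L')\ne0$ therefore lie in a set of at most $\ell$ isomorphism classes that contains $L$. Vector space duality reverses extensions and exchanges left and right modules. The same argument for the right module $L^*$ places the modules $L'$ with $\operatorname{Ext}^1(L',L)\ne0$ in a second such set. Both sets contain $L$, so their union has at most $2\ell-1$ elements. ∎

### Part (c)

Use the triangular decomposition of $\mathfrak g_0$ induced by that of $\mathfrak g$. Then $Z$ acts by $\chi_\lambda$ on a highest weight vector of $\widetilde L(\lambda)$, so $\lambda\in\operatorname{supp}\widetilde L(\lambda)$.

Let $M$ be uniform with associated prime $P=\operatorname{ann}L$, where $L$ is simple. By (F1), $L$ has a simple $U$-quotient. By Quillen's lemma [Di, §2.6], $Z$ acts by scalars on every simple $U$-module. So $\mathfrak mL\ne L$ for some maximal ideal $\mathfrak m$ of $Z$, and Lemma 2 shows that $\operatorname{supp}L$ is finite.

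Thus $d=0$ in §5, and we may take $\mathfrak p=\ker\chi_\nu$ for any $\nu\in\operatorname{supp}L$. A simple subfactor of $M$ is a subfactor of a finitely generated submodule. Step 1 therefore gives
$$\widetilde L(\lambda)\text{ is a subfactor of }M\quad\Longrightarrow\quad\lambda\in W\cdot\nu-\Omega.\tag{4}$$
The set on the right has at most $\ell w$ elements.

A nonsplit extension of two simple modules is uniform, and its associated prime is the annihilator of its socle. If the socle is $\widetilde L(\lambda)$ and the quotient is $\widetilde L(\lambda')$, then (4) gives $\lambda'\in W\cdot\lambda-\Omega$. In the opposite order it gives $\lambda\in W\cdot\lambda'-\Omega$, that is, $\lambda'\in W\cdot\lambda+\Omega$. This leaves at most $2\ell w$ possibilities for $\lambda'$. ∎

**Remark.** Letzter notes that his bounds significantly overestimate the case $\mathfrak g=\mathfrak g_0$ [L, 6.8]. In that case the bound $\ell w=w$ in (c) is attained: the Verma module $M(0)$ has simple socle and $w$ distinct composition factors.
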